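\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\ka\kappa
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\tha\theta
\newcommand\ze\zeta
\newcommand\iy\infty
\newcommand\thalf{\tfrac12}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\tr{\operatorname{tr}}
\newcommand\re{\operatorname{Re}}
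\newcommand{\hyp}[5]{\,{}_{#1}F_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\begin{document}
\title{All limit cases of the Askey--Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andrews and Askey called orthogonal polynomials classical if they are a
special or limit case of the Askey--Wilson polynomials. We determine all
such polynomials, with $q$, the four parameters and the scaling of the
argument allowed to vary in any way. The result covers infinite systems
and finite systems which reach degree 11. It is a list of eight explicit
types of recurrence relation. Besides known families, the list contains
three four-parameter families of infinite systems for each root of unity
of order $N\ge3$. For these we give hypergeometric formulas and weight
functions on $N$ intervals.
\end{abstract}

\section{Introduction}
In 1985 Andrews \& Askey \cite{AA} proposed to call orthogonal polynomials
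\emph{classical} if they are a special case or a limit case of the
${}_4\phi_3$ polynomials of Askey \& Wilson \cite{AW}. The Askey scheme and
the $q$-Askey scheme \cite{KLS} are often taken as the inventory belonging
to this definition. However, the definition admits more. The sieved
ultraspherical and Jacobi polynomials \cite{AAA}, \cite{A} arise when $q$
tends to a root of unity. For $q\to-1$ one finds the Bannai--Ito
polynomials \cite{BI}, their complementary version \cite{TVZ}, \cite{GVZ},
and a whole scheme below these \cite{PVZ}, \cite{V2}. Singular truncations
give the para families, see \cite{para}, \cite{CG}. Each of these limits
comes from a special path in parameter space. As far as I know, it has not
been determined what can be reached along arbitrary paths, i.e., which
polynomials are classical in the sense of \cite{AA}.

Koornwinder \cite{K1} treated the arrows of the Askey scheme
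simultaneously, by constructing charts in which the recurrence
coefficients are continuous up to the boundary, and he asked for an
extension to the $q$-case. Later he asked whether the schemes are complete
and whether they contain all limits \cite[\S1]{K2}. The existing
completeness theorems start from a structural property: duality \cite{L},
a second order eigenvalue equation \cite{GH}, \cite{VZ1}, a Pearson equation
\cite{C}, or an expansion in Newton polynomials \cite{V1}, \cite{K2},
\cite{K3}. They do not settle the question about limits, because such a
property may be lost in a limit. For instance, the $q$-difference equation
degenerates in the sieved limit, and an eigenvalue equation of another kind
for the sieved Jacobi polynomials was found only recently~\cite{VZ2}.

The present paper determines all limits. Theorem \ref{main} says that a
system is classical if and only if its recurrence coefficients are of one
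of eight explicit types. No assumption is made about the way in which the
parameters vary. It follows that no further limit, starting from any
family in the list, can lead outside the list.

The list turns out to be larger than what was known. At each root of unity
of order $N\ge3$ there are three families of infinite systems, each with
four parameters, just as many as the Wilson polynomials have. For suitable
parameters they have a positive weight function on $N$ disjoint intervals,
and the sieved Jacobi polynomials are obtained by closing the gaps. Weight
functions of this general shape belong to the theory of polynomial
mappings of Geronimo \& Van Assche \cite{GV}, but I have not found these
families as Askey--Wilson limits in the literature. They are different
from the finite systems at roots of unity of Spiridonov \& Zhedanov
\cite{SZ}.

The idea to study limits through the recurrence coefficients is taken from
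\cite{K1}. What makes a full classification possible is that, after a
decomposition in partial fractions, these coefficients depend almost
linearly on all parameters except $q$ and $abcd$.

Section 2 explains this principle, and section 3 applies it to the
Askey--Wilson recurrence. The list of limits is presented in section 4 and
proved in section 5. The families at roots of unity are worked out in
section 6. Section 7 mentions what is left open.

\section{The general principle}
Throughout, $11\le M\le\iy$. A \emph{system of length $M$} consists of
complex numbers $B_n$ ($0\le n\le M$) and $C_n\ne0$ ($1\le n\le M$), together
with the monic polynomials given by
\begin{equation}
x\,p_n(x)=p_{n+1}(x)+B_n\,p_n(x)+C_n\,p_{n-1}(x),\qquad p_0=1,\quad C_0:=0.
\label{rec}
\end{equation}
By Favard's theorem \cite[Ch.~I]{Ch} these are orthogonal with respect to a
linear functional, which comes from a positive measure if all $B_n$ are
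real and $C_n>0$ for $n\ge1$. Convergence of all $p_n$ is equivalent to
convergence of all $B_n$ and $C_n$. All limits below are along sequences,
and pointwise in $n$. The index of the sequence will be suppressed, and we
will freely pass to subsequences.

As an example take the monic continuous $q$-ultraspherical polynomials in
$x=z+z^{-1}$, with $q=e^\eta$ and parameter $e^b$. Then $B_n=0$ and
\[
C_n=\frac{(1-q^n)(1-e^{2b}q^{n-1})}{(1-e^bq^n)(1-e^bq^{n-1})}
=1+g_{n+\frac12}-g_{n-\frac12},\qquad
g_{n+\frac12}=u\coth\thalf(n\eta+b),
\]
where $u=\sinh\frac b2\,\sinh\frac{b-\eta}2/\sinh\frac\eta2$. Put
$\eta=2\pi i/N+\ep$ and $b=N\nu\ep$ with $N\ge2$, $\nu>0$, and let $\ep\to0$.
Then $u\to0$, but for $n=mN$ we approach a pole of $\coth$, and
$g_{mN+\frac12}\to-\nu/(m+\nu)$. This gives the sieved ultraspherical
polynomials of the first kind \cite{AAA}.

In general we will have a linear combination of a few explicit sequences,
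with unknown coefficients. The method is to choose a good basis for the
span of these sequences.

\begin{lemma}\label{basis}
Let $f^1,\ldots,f^r$ tend pointwise to linearly independent functions. Then
$c_1f^1+\cdots+c_rf^r$ converges pointwise if and only if all $c_i$ converge.
\end{lemma}
\begin{proof}
Evaluate at $r$ points on which the limits are independent, and invert the
matrix.
\end{proof}

The next lemma describes what remains of a pole.

\begin{lemma}\label{pole}
Let $\emptyset\ne K\subset\frac12\ZZ$. Let $\phi_s=\phi_0+s\ep$ be nonzero on
$K$, with $\phi_0,\ep\to0$. Suppose that a multiple of $\phi_s$ tends to a
nonzero polynomial $\ell(s)$. Let $s_*$ be the zero of $\ell$ in $K$ if there
is one, and otherwise any point of $K$. Then
$\tanh\frac12\phi_{s_*}\coth\frac12\phi_s$ converges on $K$. The limit is
nonzero, and it spans the space of all $(g_s)_{s\in K}$ for which
$\ell(s)g_s$ is constant.
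\end{lemma}
\begin{proof}
The limit is $1$ at $s_*$ and $\ell(s_*)/\ell(s)$ elsewhere. Furthermore,
$\ell(s)g_s$ is constant if and only if $g_s=g_{s_*}\ell(s_*)/\ell(s)$ for
$s\ne s_*$.
\end{proof}

Put
\[
S:=\{s\in\thalf\ZZ\mid-\thalf\le s\le M+1\},\qquad
S_0:=S\cap\ZZ,\qquad S_1:=S\setminus\ZZ.
\]
For $\nu\in\CC$, call a sequence $g$ on one of these sets a
\emph{$\nu$-sequence of period $r$} if $(s+\nu)g_s$ depends only on $s$
modulo $r$. On a residue class not containing $-\nu$ such a sequence is a
multiple of $1/(s+\nu)$. On a class containing $-\nu$ it is arbitrary at
$-\nu$ and zero elsewhere.

\begin{lemma}\label{indep}
Let $g$ be a $\nu$-sequence of period $1$ or $2$ on $S_0$ or on $S_1$. If
$g_{s+1}-g_s=P(s)+(-1)^{\lfloor s\rfloor}Q(s)$ with polynomials $P,Q$ of
degree $\le2$, then $g=0$.
\end{lemma}
\begin{proof}
By summation, $g$ agrees on each class modulo 2 with a polynomial $R$ of
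degree $\le3$. The class has at least six points, so the polynomial
$(s+\nu)R(s)$ is constant. Hence $R=0$.
\end{proof}

\section{The Askey--Wilson polynomials}
The monic Askey--Wilson polynomials in the variable $x=\si+\rho(z+z^{-1})$
satisfy \eqref{rec} with (see \cite[\S14.1]{KLS})
\begin{equation}
B_n=\si+\rho\,(a+a^{-1}-a_n-c_n),\qquad C_n=\rho^2a_{n-1}c_n,
\label{AW}
\end{equation}
where
\begin{align*}
a_n&:=\frac{(1-abq^n)(1-acq^n)(1-adq^n)(1-abcdq^{n-1})}
{a\,(1-abcdq^{2n-1})(1-abcdq^{2n})}\,,\\
c_n&:=\frac{a\,(1-q^n)(1-bcq^{n-1})(1-bdq^{n-1})(1-cdq^{n-1})}
{(1-abcdq^{2n-2})(1-abcdq^{2n-1})}\,.
\end{align*}
All parameters are complex. We assume that $\rho\,abcd\,q\ne0$, $q^2\ne1$, and
$abcdq^m\ne1$ for integer $m\ge-3$. These parameter values are dense, so
nothing is lost when we take limits. In particular, the $q$-Racah
polynomials are covered.

\begin{definition}
A system is \emph{classical} if its coefficients are limits of coefficients
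\eqref{AW}. It has \emph{base} $q_0$ if this can be achieved with $q\to q_0$.
\end{definition}

The coefficients \eqref{AW} do not change if $a,b,c,d,q$ are all inverted.
So we identify the bases $q_0$ and $q_0^{-1}$, and every classical system has
at least one base in the closed unit disk.

Choose any $\eta,\tha$ with $e^\eta=q$ and $e^{2\tha}=abcdq^{-2}$, and put
$\tha_s:=\tha+s\eta$. For a sequence $g$ on $S$ write
\[
B_n[g]:=g_{n+1}-g_n,\qquad C_n[g]:=g_{n+\frac12}-g_{n-\frac12}-g_n^2 .
\]
The symbols $u_s,v_s$ will always denote numbers which depend only on $s$
modulo 1. So they stand for four constants $u_0,v_0,u_{1/2},v_{1/2}$.

\begin{proposition}\label{normal}
{\rm(i)} For $n\ge0$ the coefficients \eqref{AW} have the form
\begin{equation}
B_n=\si+B_n[g],\qquad C_n=\tau+C_n[g],\qquad
g_s=u_s\coth\thalf\tha_s+v_s\tanh\thalf\tha_s .
\label{nf}
\end{equation}
{\rm(ii)} Conversely, let $B_n,C_n$ be given by \eqref{nf} with any constants
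for which $e^{2\eta}\ne1$, $\sinh\tha_s\ne0$ on $S$, and $C_0=0$. Then they are
limits of coefficients \eqref{AW} with $q=e^\eta$.
\end{proposition}
\begin{proof}
(i) Put $w_0:=e^\tha$ and $(w_1,w_2,w_3):=q^{-1}e^{-\tha}(ab,ac,ad)$. Then
$w_0w_1w_2w_3=a^2/q$. With
\[
f(\psi):=\frac{\rho\,e^{\eta/2}}{4a}\,e^{-2\psi}\prod_{i=0}^3(1-w_ie^\psi)
\]
we have
\[
\rho\,a_{n-1}=\frac{f(\tha_n)}{\sinh\tha_{n-\frac12}\sinh\tha_n}\,,\qquad
\rho\,c_n=\frac{f(-\tha_n)}{\sinh\tha_n\sinh\tha_{n+\frac12}}\,.
\]
Hence $B_n=\cB(\tha_{n+\frac12})$ and $C_n=\cC(\tha_n)$, where
\begin{align}
\cB(\psi)&:=\si+\rho(a+a^{-1})-\frac1{\sinh\psi}
\left(\frac{f(\frac\eta2+\psi)}{\sinh(\psi+\frac\eta2)}
+\frac{f(\frac\eta2-\psi)}{\sinh(\psi-\frac\eta2)}\right),\label{cB}\\
\cC(\psi)&:=\frac{f(\psi)f(-\psi)}
{\sinh(\psi-\frac\eta2)\,\sinh^2\psi\,\sinh(\psi+\frac\eta2)}\,.\label{cC}
\end{align}
Both functions are even and $2\pi i$-periodic. As $\re\psi\to\pm\iy$ they tend
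to $\si$ and $\rho^2$, respectively. Being even, $\cB$ has no poles at $0$ and
$\pi i$. The six points $0,\pi i,\pm\frac\eta2,\pi i\pm\frac\eta2$ are distinct
modulo $2\pi i$.

Write $G_s(\psi):=u_s\coth\frac12\psi+v_s\tanh\frac12\psi$, and choose
\[
2u_0:=f(0)/\sinh\thalf\eta,\qquad 2v_0:=f(\pi i)/\sinh\thalf\eta .
\]
These are the residues of $\cB$ at $-\frac\eta2$ and $\pi i-\frac\eta2$. So the
even function $\cB(\psi)-G_0(\psi+\frac\eta2)+G_0(\psi-\frac\eta2)$ is entire
and bounded, and it equals $\si$. By the same choice the double poles of
$\cC+G_0^2$ at $0$ and $\pi i$ cancel, and by evenness no simple poles remain
there. Let $2u_{1/2}$ and $2v_{1/2}$ be the residues of $\cC$ at $-\frac\eta2$
and $\pi i-\frac\eta2$. Then
$\cC(\psi)+G_0(\psi)^2-G_{1/2}(\psi+\frac\eta2)+G_{1/2}(\psi-\frac\eta2)$ is a
constant $\tau$.

(ii) For fixed $\eta$ we have constructed a rational map
\[
(e^\tha,a,b,c,\rho,\si)\mapsto(e^\tha,\si,u_0,v_0,u_{1/2},v_{1/2})
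\]
between spaces of dimension six. Its fibres are finite. Indeed, the image
determines $\tau$ by $C_0=0$, hence the function $\cC$, hence $\rho^2$ and the
numbers $w_i^{\pm1}$. This leaves finitely many choices for
$a^2=qw_0w_1w_2w_3$, and then for $b$ and $c$. So the map is dominant, and
the admitted parameters have a dense image.
\end{proof}

In two cases it will be shorter to use Zhedanov's relation \cite{Z} (see
also \cite{K0}). Let $X$ be multiplication by $x$, and let $Lp_n=\la_np_n$
with $\la_n=q^{-n}+abcdq^{n-1}=2e^{\tha+\eta/2}\cosh\tha_{n+\frac12}$. The
relation says that there are constants $\ka_i$ with
\[
X^2L+LX^2-(q+q^{-1})XLX=\ka_0X^2+\ka_1(XL+LX)+\ka_2X+\ka_3L+\ka_4 .
\]
Its form is preserved under affine changes of $X$ and of $L$. Apply it to
$p_n$. The coefficient of $p_{n+2}$ gives
$\ka_0=\la_{n}+\la_{n+2}-(q+q^{-1})\la_{n+1}$, which then holds for all $n\in\ZZ$.
With this, the coefficients of $p_{n+1}$ and $p_n$ give, for $n\ge0$,
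\begin{align}
&(\la_n-\la_{n-1})B_n-(\la_{n+2}-\la_{n+1})B_{n+1}
=\ka_1(\la_n+\la_{n+1})+\ka_2,\label{R1}\\
&(\la_n-\la_{n-2})C_n-(\la_{n+2}-\la_n)C_{n+1}
-(\la_{n+1}-2\la_n+\la_{n-1})B_n^2\nonumber\\
&\hskip5cm=(2\ka_1\la_n+\ka_2)B_n+\ka_3\la_n+\ka_4.\label{R2}
\end{align}

\begin{lemma}\label{zhed}
Let the coefficients \eqref{AW} converge for $n\le M$. Suppose that, after an
affine change, the $\la_n$ tend to a sequence with $\la_0\ne\la_1,\la_2$. Then
the limits satisfy \eqref{R1} and \eqref{R2} for $0\le n<M$, with suitable
constants $\ka_i$.
\end{lemma}
\begin{proof}
The cases $n=0,1$ of \eqref{R1} show that $\ka_1,\ka_2$ converge. The same
cases of \eqref{R2} then show that $\ka_3,\ka_4$ converge.
\end{proof}

\section{The list of limits}
In the following list all constants are complex, and $y:=n+\nu$. The formulas
are required for $0\le n\le M$. For $n=0$ this includes the condition that
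the expression for $C_n$ vanishes.

\medskip\noindent
{\bf Type I} ($q\ne0,\pm1$). Fix any $\eta$ with $e^\eta=q$, and let
$\tha_s=\tha+s\eta$. Then
\begin{gather}
B_n=\si+B_n[g],\qquad C_n=\tau+C_n[g],\nonumber\\
g_s\sinh\tha_s=u_s(\cosh\tha_s+1)+v_s(\cosh\tha_s-1)\qquad(s\in S).
\label{I}
\end{gather}
Moreover, there is a nonzero polynomial $\ell$ of degree $\le1$ such that
$\ell(s)g_s$ is constant on each of the four (possibly empty) sets
$K_i^\pm:=\{s\in S_i\mid e^{\tha_s}=\pm1\}$.

\medskip\noindent
{\bf Type II} ($q\ne0,\pm1$):
\[
B_n=\si+\be_1q^n+\be_2q^{2n},\qquad
C_n=\tau+\ga_1q^n+\ga_2q^{2n}+\frac{\be_1\be_2\,q^{3n-1}}{1+q}
+\frac{\be_2^2\,q^{4n-1}}{(1+q)^2}\,.
\]
{\bf Type III} ($q=1$). With $g$ a $\nu$-sequence of period 1 on $S$:
\[
B_n=\si+\be y(y+1)+B_n[g],\qquad C_n=\tau+\ga y^2+\tfrac14\be^2y^4+C_n[g].
\]
{\bf Type IV} ($q=1$):
\[
B_n=\si+\be_1n+\be_2n^2,\qquad
C_n=\ga_1n+\ga_2n^2+\thalf\be_2(\be_1-\be_2)n^3+\tfrac14\be_2^2n^4 .
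\]
{\bf Type V} ($q=-1$). With $g$ a $\nu$-sequence of period 2 on $S_0$:
\[
B_n=\si+g_{n+1}-g_n,\qquad C_n=\tau+(-1)^n\ga_1+\ga_2y^2-g_n^2 .
\]
{\bf Type VI} ($q=-1$). With $g$ a $\nu$-sequence of period 2 on $S_1$:
\[
B_n=\si+(-1)^n\be,\qquad
C_n=\tau-\al^2y^2+(-1)^n\al\be y+g_{n+\frac12}-g_{n-\frac12}\,.
\]
{\bf Type VII} ($q=-1$):
\[
B_n=\si+(-1)^n\be,\qquad
C_n=\ga_1\big(1-(-1)^n\big)+\ga_2n-\al^2n^2+(-1)^n\al\be n .
\]
{\bf Type VIII} ($q=0$). $B_n$ is constant for $n\ge2$, and $C_n$ is constant
for $n\ge3$.

\begin{theorem}\label{main}
A system of length $M$, $11\le M\le\iy$, is classical if and only if it is of
one of the types {\rm I--VIII}. More precisely, it is classical with base
$q_0$ if and only if it is of one of these types with $q=q_0^{\pm1}$.
\end{theorem}

By a diagonal argument, a limit of classical systems is classical, and a
limit of classical systems with base $q_0$ has base $q_0$. This gives:

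\begin{corollary}
Every system of length $\ge11$ which is a limit of systems in the list is
again in the list. The same holds for the part of the list with any given
base. In particular, all such limits of rescaled Wilson or Racah
polynomials are of type {\rm III} or {\rm IV}.
\end{corollary}

Table \ref{tab} shows where the named families are found. It comes from
comparison with the recurrence relations in \cite{KLS}, \cite{TVZ},
\cite{GVZ}, \cite{PVZ}, and it will not be used in the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{12.3cm}|}
\hline
I&Askey--Wilson, $q$-Racah, big and little $q$-Jacobi, $q$-Hahn,
$q$-Krawtchouk, $q$-Bessel; the families of section 6\\
II&(continuous) dual $q$-Hahn and their limits for fixed $q$\\
\hline
III&Wilson, Racah, (continuous) Hahn, Jacobi, Bessel\\
IV&(continuous) dual Hahn, Meixner--Pollaczek, Meixner, Krawtchouk,
Laguerre, Charlier, Hermite\\
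\hline
V&Bannai--Ito, big and little $-1$ Jacobi\\
VI&complementary Bannai--Ito, Chihara, generalized Gegenbauer\\
VII&dual $-1$ Hahn, $-1$ Meixner--Pollaczek, generalized Hermite\\
\hline
VIII&Bernstein--Szeg\H o polynomials for a polynomial of degree $\le4$\\
\hline
\end{tabular}
\caption{Named families in the eight types}
\label{tab}
\end{table}

\begin{remark}
In types III, V and VI the point $s_*=-\nu$ may lie in the domain of $g$.
In type~I, with $q$ not a root of unity, the sets $K_i^\pm$ may together
contain one point $s_*$. Suppose that $s_*\ge1$. Then $g_{s_*}$ is a free
parameter, and $g$ is otherwise odd about $s_*$. The formula for $C_n$ then
has the same value at $n=2s_*$ as at $n=0$, so $M<2s_*$. These finite
systems, with a free parameter in the middle of the recurrence, are the
singular truncations which give the para families \cite{para}.
\end{remark}

\section{Proof of the main theorem}
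For the ``only if'' part we take coefficients \eqref{AW} which tend to the
given system while $q\to q_0$, and we write them in the form \eqref{nf}. If
$q_0\ne0$ we may let $\eta$ tend to any prescribed logarithm of $q_0$. We may
also change $\tha$ by multiples of $\pi i$.

For the ``if'' part it suffices to obtain the given $B_n,C_n$ ($n\ge0$) as
limits of expressions \eqref{nf} with $e^\eta\to q_0$. Indeed, the value of
these expressions for $C_0$ then tends to 0. We can subtract it from $\tau$
and apply Proposition \ref{normal}(ii). In such constructions $(\eta,\tha)$ is
tacitly chosen outside the countably many lines on which $e^{2\eta}=1$ or
some $\sinh\tha_s$ vanishes.

\subsection{Limits with $q_0\ne0,\pm1$}\label{gen}
We may assume that $\tha$ converges or that $\re\tha\to\pm\iy$.

\medskip\noindent
{\bf Type I.} Let $\tha$ converge. By \eqref{nf},
\begin{equation}
(B_0+\cdots+B_{n-1})\sinh\tha_n=u_0(\cosh\tha_n+1)+v_0(\cosh\tha_n-1)
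-g_0\sinh\tha_n+\si\,n\sinh\tha_n .
\label{sum}
\end{equation}
The sequences $1$, $q_0^{\pm n}$, $nq_0^{\pm n}$ are independent on any five
consecutive integers. Hence so are the limits of the four sequences on the
right of \eqref{sum}. By Lemma \ref{basis} the numbers $u_0,v_0,g_0,\si$
converge, and so do all $g_n$. Then
$\tau+g_{n+\frac12}-g_{n-\frac12}=C_n+g_n^2$ converges, and the same argument
applies on $S_1$. Thus all data converge, and \eqref{I} holds in the limit.

Let $\phi_s$ be the difference between $\tha_s$ and its limit, and form the
sets $K_i^\pm$ for the limit. On $K_i^+$ we have $\phi_s\ne0$ and
\begin{equation}
g_s=u_s\coth\thalf\phi_s+v_s\tanh\thalf\phi_s .
\label{near}
\end{equation}
On $K_i^-$ the same holds with $u_s$ and $v_s$ interchanged. The last term
tends to 0. Unless all four sets are empty, a multiple of $\phi_s$ tends to
some $\ell\ne0$ along a subsequence. By Lemma \ref{pole}, $\ell(s)g_s$ is in
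the limit constant on each $K_i^\pm$.

Conversely, let data of type I be given. Replace $\tha_s$ by $\tha_s+\phi_s$,
with $\phi_s$ related to $\ell$ as in Lemma \ref{pole}. If $K_i^+$ is nonempty,
then the corresponding $u_s$ is zero by \eqref{I}. Replace it by
$g_{s_*}\tanh\frac12\phi_{s_*}$, with $s_*\in K_i^+$ as in the lemma. Treat
$K_i^-$ and $v_s$ in the same way. These changes concern different constants,
and they tend to 0. The resulting sequence \eqref{nf} tends to the given $g$,
on the sets $K_i^\pm$ by \eqref{near} and Lemma \ref{pole}, and elsewhere by
continuity.

\medskip\noindent
{\bf Type II.} Let $\re\tha\to\pm\iy$. After inverting $a,b,c,d,q$ if needed, we
have $abcd\to0$. Write again $q$ for the limit of $q$. Lemma \ref{zhed} applies
with $\la_n=q^{-n}$. By \eqref{R1}, $B_{n+1}-q^2B_n$ is a combination of $1$ and
$q^n$. So $B_n=\si+\be_1q^n+\be_2q^{2n}$. After a translation of $x$ we have
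$\si=0$, and then $\ka_1=0$ and $\ka_2=-q^{-1}(1-q)^2\be_1$. Now \eqref{R2} says
that
\[
q^2C_n-C_{n+1}-\frac{q(1-q)}{1+q}\,\big(\be_1\be_2q^{3n}+\be_2^2q^{4n}\big)
\]
is a combination of $1$ and $q^n$. The solutions are those of type II.

Conversely, let $d\to0$ in \eqref{AW}. With $e_1,e_2,e_3$ the elementary
symmetric functions of $a,b,c$, we obtain
\begin{align*}
B_n&=\si+\rho(e_1+q^{-1}e_3)q^n-\rho e_3(1+q)q^{2n-1},\\
C_n&=\rho^2(1-q^n)(1-e_2q^{n-1}+e_1e_3q^{2n-2}-e_3^2q^{3n-3}).
\end{align*}
This is of type II with arbitrary $\si,\be_1,\be_2,\ga_1$ and $\tau=\rho^2\ne0$,
while $\ga_2$ is fixed by $C_0=0$. The case $\tau=0$ is a further limit.

\subsection{Limits with $q_0=1$}
Here $\eta=\ep\to0$. If $\ep\coth\tha$ does not tend to 0, then
$\tanh\tha=O(\ep)$ along a subsequence. So we may assume that either
$\tha=\ep\nu$ with $\nu$ convergent, or $\ep\coth\tha\to0$.

\medskip\noindent
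{\bf Type III.} Let $\tha_s=\ep(s+\nu)$. Put
\[
g'_s:=u_s\coth\thalf\tha_s,\qquad T:=\sinh^2\thalf\ep y,\qquad
\de:=\sinh^2\tfrac14\ep .
\]
Then \eqref{nf} becomes
\begin{align*}
B_n&=\si+\frac{v_0\sinh\frac12\ep}{\cosh\frac12\ep y\,\cosh\frac12\ep(y+1)}
+B_n[g'],\\
C_n&=\tau-2u_0v_0-v_0^2+\frac{v_0^2}{1+T}
+\frac{v_{1/2}\sinh\frac12\ep}{1+T+\de}+C_n[g'].
\end{align*}
Use that
\[
\frac1{1+T}=\frac{\de\,T^2}{(1+T)(1+T+\de)}+\frac{1+\de-\de T}{1+T+\de}\,,
\]
and put $\be:=-\frac14\ep^2v_0\sinh\frac12\ep$. After an invertible change from
$(\si,v_0,\tau,v_{1/2})$ to new constants $(\si',\be,\tau',\ga)$ we get
\[
B_n=\si'+\be U_n+B_n[g'],\qquad C_n=\tau'+\ga V_n+\be^2V'_n+C_n[g'],
\]
where
\begin{gather*}
U_n:=\frac4{\ep^2}\Big(1-\frac1{\cosh\frac12\ep y\,\cosh\frac12\ep(y+1)}\Big)
-\frac12\to y(y+1),\\
V_n:=\frac{4T}{\ep^2(1+T+\de)}\to y^2,\qquad
V'_n:=\frac{16\,\de\,T^2}{\ep^4\sinh^2\frac12\ep\,(1+T)(1+T+\de)}\to\frac{y^4}4\,.
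\end{gather*}
On each of $S_0$ and $S_1$ normalize $\coth\frac12\tha_s$ as in Lemma \ref{pole}.
By Lemmas \ref{basis} and \ref{indep}, $B_n$ converges if and only if $\si'$,
$\be$ and $g'|_{S_0}$ converge. If this holds, then by the same lemmas $C_n$
converges if and only if $\tau'$, $\ga$ and $g'|_{S_1}$ converge. The possible
limits of $g'$ are precisely the $\nu$-sequences of period 1. So the possible
limits of $B_n,C_n$ are precisely those of type III.

\medskip\noindent
{\bf Type IV.} Let $\ep\coth\tha\to0$. Then $\sinh\tha_s/\sinh\tha\to1$ for each
$s$, and
\[
\frac{\cosh\tha_{n+\frac12}-\cosh\tha_{\frac12}}{\ep\sinh\tha}
=\frac{2\sinh\frac12n\ep\;\sinh\tha_{(n+1)/2}}{\ep\sinh\tha}\to n .
\]
So Lemma \ref{zhed} applies with $\la_n=n$. By \eqref{R1},
$B_n=\si+\be_1n+\be_2n^2$ with $\be_1=-\ka_2$ and $\be_2=-\ka_1$. By \eqref{R2},
$2(C_{n+1}-C_n)-2\be_2^2n^3-3\be_1\be_2n^2$ has degree $\le1$ in $n$. Summation
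gives type IV.

Conversely, the continuous dual Hahn polynomials have
\[
B_n=2n^2+(2a+2b+2c-1)n+{\rm const},\quad
C_n=n(n+a+b-1)(n+a+c-1)(n+b+c-1).
\]
They are limits of Wilson polynomials, which are classical with base 1 (see
\cite[\S\S9.1, 9.3, 14.1]{KLS}). After rescaling they give all coefficients of
type IV with $\be_2\ne0$. The case $\be_2=0$ is a further limit.

\subsection{Limits with $q_0=-1$}
Here $\eta=\pi i+\ep$ with $\ep\to0$. Put $\psi_s:=\tha+s\ep$, $A:=u_0+v_0$,
$A':=u_0-v_0$, and
\[
H_n:=\sinh^2\psi_n,\qquad
R_n:=\cosh\psi_{n-\frac12}\cosh\psi_{n+\frac12}=H_n+\cosh^2\thalf\ep .
\]
Then
\begin{equation}
g_n=\frac{A\cosh\psi_n+(-1)^nA'}{\sinh\psi_n}\,,\qquad
g_{n+\frac12}-g_{n-\frac12}=\frac{F+(-1)^nF'\cosh\psi_n}{R_n}\,,
\label{minus}
\end{equation}
where $F$ and $F'$ are nonzero multiples of $u_{1/2}+v_{1/2}$ and
$u_{1/2}-v_{1/2}$. As in the previous subsection, we may assume one of three
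things: $\tha=\ep\nu$ with $\nu$ convergent, or $\tha=\frac12\pi i+\ep\nu$ with
$\nu$ convergent, or both $\ep\coth\tha$ and $\ep\tanh\tha$ tend to 0.

\medskip\noindent
{\bf Type V.} Let $\tha=\ep\nu$, so $\tha_n=\pi in+\ep y$. The sequence
$\coth\frac12\tha_n$ equals $\coth\frac12\ep y$ for even $n$ and
$\tanh\frac12\ep y$ for odd $n$. For $\tanh\frac12\tha_n$ it is the other way
round. By Lemma \ref{pole}, suitable multiples of these two sequences tend to
a basis of the $\nu$-sequences of period 2 on $S_0$. By Lemmas \ref{basis} and
\ref{indep}, $B_n$ converges if and only if $\si$ and $g|_{S_0}$ converge, and
the possible limits of $g|_{S_0}$ are precisely these $\nu$-sequences. By
\eqref{minus}, $C_n+g_n^2$ is an arbitrary combination of
\[
1,\qquad (-1)^n\cosh\psi_n/R_n\to(-1)^n,\qquad H_n/(\ep^2R_n)\to y^2 .
\]
So the possible limits are precisely those of type V.

\medskip\noindent
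{\bf Type VI.} Let $\tha=\frac12\pi i+\ep\nu$, so
$\tha_s=\pi i(s+\frac12)+\ep(s+\nu)$. Now it is on $S_1$ that multiples of
$\coth\frac12\tha_s$ and $\tanh\frac12\tha_s$ tend to a basis of the
$\nu$-sequences of period 2. With $\be:=2iA'$ we have
$g_n=A\tanh\ep y-\frac12(-1)^n\be/\cosh\ep y$. Hence
\begin{align*}
B_n&=\si+\frac{A\sinh\ep}{\cosh\ep y\,\cosh\ep(y+1)}
+(-1)^n\frac\be2\Big(\frac1{\cosh\ep y}+\frac1{\cosh\ep(y+1)}\Big),\\
C_n&=\tau-\tfrac14\be^2-(A^2-\tfrac14\be^2)\tanh^2\ep y
+(-1)^nA\be\,\frac{\sinh\ep y}{\cosh^2\ep y}+g_{n+\frac12}-g_{n-\frac12}\,.
\end{align*}
The first two terms of $B_n$ lie in a space with a basis tending to $1$ and
$y(y+1)$. So $\be$ converges by Lemma \ref{basis}. Next apply Lemmas
\ref{basis} and \ref{indep} to $C_n$, with a basis tending to $1$, $y^2$,
$(-1)^ny$ and the differences of two $\nu$-sequences. We find that $\tau$,
$\ep^2(A^2-\frac14\be^2)$ and $g|_{S_1}$ converge. So $\ep A\to\al$ along a
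subsequence. Then $B_n=\si+\al+(-1)^n\be+o(1)$, and the limit is of type VI.
Conversely, by taking $A=\al/\ep$ in these formulas we reach all coefficients
of type VI.

\medskip\noindent
{\bf Type VII.} Put $h:=\sinh\tha$ and $k:=\cosh\tha$, and let $\ep k/h\to0$,
$\ep h/k\to0$. Then $\sinh\psi_s/h\to1$ and $\cosh\psi_s/k\to1$ for each $s$.
Also $\ep^2/h^2=\ep^2k^2/h^2-\ep^2\to0$. Put $\al:=-2\ep A/h^2$ and
$\be:=-2A'/h$. By \eqref{minus},
\begin{equation}
B_n=\si+\frac\al2\,\frac{h^2\,\ep^{-1}\sinh\ep}{\sinh\psi_n\sinh\psi_{n+1}}
+(-1)^n\frac\be2\Big(\frac h{\sinh\psi_n}+\frac h{\sinh\psi_{n+1}}\Big).
\label{B7}
\end{equation}
We have
\[
\sinh\psi_n\sinh\psi_{n+1}-\sinh\psi_0\sinh\psi_1
=\sinh n\ep\,\sinh2\psi_{(n+1)/2}=2\ep hk\,(n+o(1)).
\]
So the first two terms of \eqref{B7} lie in a space with a basis tending to
$1$ and $n$. Hence $\be$ converges.

Again by \eqref{minus}, $H_nR_nC_n=P_0(H_n)+(-1)^n\cosh\psi_n\,Q_0(H_n)$, where
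$P_0,Q_0$ are polynomials of degrees $\le2$ and $\le1$ with
\[
P_0(0)=-(A^2+A'^2)\cosh^2\thalf\ep,\qquad Q_0(0)=-2AA'\cosh^2\thalf\ep .
\]
As $\tau,F,F'$ vary, there are no other restrictions on $P_0,Q_0$. Substitute
$H=h^2+2\ep hkY$, and put $P(Y):=P_0(H)/(h^2k^2)$ and $Q(Y):=Q_0(H)/(h^2k)$.
Since $H_n-h^2=\sinh n\ep\,\sinh2\psi_{n/2}$, the value $H_n$ corresponds to a
value $Y_n\to n$. We obtain
\[
(1+o(1))\,C_n=P(Y_n)+(-1)^n(1+o(1))\,Q(Y_n),
\]
where the factors $1+o(1)$ depend only on $n,\ep,\tha$. By Lemma \ref{basis},
$C_n$ converges if and only if $P$ and $Q$ converge. The value $H=0$
corresponds to $Y_*:=-h/(2\ep k)\to\iy$, and the two restrictions become
\begin{equation}
\frac{P(Y_*)}{Y_*^2}=-\Big(\al^2+\frac{\be^2\ep^2}{h^2}\Big)\cosh^2\thalf\ep,
\qquad
\frac{Q(Y_*)}{Y_*}=\al\be\cosh^2\thalf\ep .
\label{star}
\end{equation}
So $\al$ converges along a subsequence. In the limit the coefficient of $Y^2$
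in $P$ is $-\al^2$, and that of $Y$ in $Q$ is $\al\be$. Moreover
$B_n=\si+\frac12\al+(-1)^n\be+o(1)$. Together with $C_0=0$ this is type VII.

Conversely, fix $\tha$ with $hk\ne0$. Fix also $\si,\al,\be$ and the lower
coefficients of $P$ and $Q$, and define their top coefficients by
\eqref{star}. As $\ep\to0$ we reach all coefficients of type VII.

\subsection{Limits with $q_0=0$}
The main point is to show that the scaling converges. We use the following
fact.

\begin{lemma}\label{inter}
Let $P$ run through polynomials of degree $\le r$ which stay bounded at
nonzero points $t_1,\ldots,t_{r+1}$, and let $t_i/t_{i+1}\to0$ for
$i=0,\ldots,r$. Then $P(t_0)-P(t_1)\to0$.
\end{lemma}
\begin{proof}
By Lagrange interpolation,
\[
P(t_0)-P(t_1)=\sum_{i=2}^{r+1}\big(P(t_i)-P(t_1)\big)
\prod_{m\ge1,\,m\ne i}\frac{t_0-t_m}{t_i-t_m}\,.
\]
The factors with $m<i$ tend to 0, and those with $m>i$ tend to 1.
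\end{proof}

\noindent
{\bf Type VIII.} Here $\re\eta\to-\iy$. Put $z_s:=1/\cosh\tha_s$. By \eqref{cB}
and \eqref{cC},
\[
C_n\,(1-z_n^2)(1-z_n^2\cosh^2\thalf\eta)=P(z_n),\qquad
B_n\,(1-z_{n+\frac12}^2\cosh^2\thalf\eta)=Q(z_{n+\frac12}),
\]
with polynomials $P,Q$ of degrees $\le4$ and $\le2$ such that $P(0)=\rho^2$ and
$Q(0)=\si$.

Suppose that $\re\tha_6\to+\iy$ along a subsequence. Then $z_n$,
$z_n\cosh\frac12\eta$ and $z_n/z_{n+1}$ tend to 0 for $0\le n\le5$. Lemma
\ref{inter} with $t_i=z_i$ gives $C_1-C_0\to0$. This is impossible, since the
limit of $C_1$ is nonzero. So $\re\tha_6$ is bounded above. Then $z_s$,
$z_s\cosh\frac12\eta$ and $z_{s+1}/z_s$ tend to 0 for $s\ge7$. The lemma with
the points $0,z_{11},z_{10},\ldots,z_7$ gives $\rho^2-C_{11}\to0$. Similarly
$\si-B_9\to0$. So we may assume that $\si$ converges and that $\rho$ has a
nonzero limit, and then that $\si=0$, $\rho=1$.

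Put $P_n(z):=p_n(z+z^{-1})$ and $E(z):=(1-az)(1-bz)(1-cz)(1-dz)$. The
$q$-difference equation \cite[(14.1.7)]{KLS} reads
\begin{multline*}
\frac{E(z)\big(P_n(qz)-P_n(z)\big)}{(1-z^2)(1-qz^2)}
+\frac{E(z^{-1})\big(P_n(z/q)-P_n(z)\big)}{(1-z^{-2})(1-qz^{-2})}\\
=q^{-n}(1-q^n)(1-abcdq^{n-1})P_n(z).
\end{multline*}
Let $\|E\|$ be the largest absolute value of a coefficient of $E$. We may
assume that $E/\|E\|\to E_0\ne0$. Multiply the equation by $q^n/\|E\|$. Since
$|abcd|\le\|E\|$, the limit polynomials satisfy
\[
\frac{z^{-n}E_0(z)}{1-z^2}+\frac{z^nE_0(z^{-1})}{1-z^{-2}}=E_0(0)\,P_n(z)
\qquad(2\le n\le M+1).
\]
If $E_0(0)=0$, then the cases $n=2,3$ would give $E_0=0$. So $E_0(0)\ne0$, and
$(z+z^{-1})P_n=P_{n+1}+P_{n-1}$ for $n\ge3$. Expansion at $z=\iy$ shows that the
coefficient of $z^{n-1}$ in $P_n$ is the same for $n=2$ and $n=3$. So also
$B_2=0$, and the limit is of type VIII.

Conversely, write $g_s=(A_s\cosh\tha_s+A_s')/\sinh\tha_s$ in \eqref{nf}. Let
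$\eta\to-\iy$ while $\tha_1=\psi$, $A_0$, $A_0'$, $A_{1/2}$, $\si$ and
$R:=\tau-A_0^2$ are fixed, and take $A'_{1/2}:=-\frac12Re^{\psi-\eta/2}$. Then
$g_1$ is a constant of our choice, and
\begin{gather*}
g_0\to A_0,\qquad g_{-\frac12}\to A_{\frac12},\qquad
g_{\frac12}\to A_{\frac12}-R,\qquad
g_{\frac32}\to-A_{\frac12}+Re^{2\psi},\\
g_s\to-A_s\quad(s\ge2).
\end{gather*}
In the limit $C_0=0$, $C_2=R(1-e^{2\psi})$, $C_n=R$ for $n\ge3$, and $B_n=\si$
for $n\ge2$. By the choice of $A_0,g_1,A_{1/2}$ we can give $B_0,B_1,C_1$ any
values. The remaining case $C_2=R$ is a further limit. This completes the
proof of Theorem \ref{main}.\qed

\section{The families at roots of unity}
In this section $M=\iy$, and $\ze$ is a root of unity of order $N\ge3$. Write
$\ze=e^\eta$ with $\eta=2\pi il/N$ and $l$ odd. Then $\omega:=e^{\eta/2}$ has
order $2N$.

\subsection{Three families}
For $s_0\in\{-\frac12,0,\frac12\}$ put $\tha_s:=(s-s_0)\eta$ and
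$s_m:=s_0+\frac12mN$ ($m\ge0$). Let $\cF(\ze,s_0)$ consist of the infinite
systems $B_n=\si+B_n[g]$, $C_n=\tau+C_n[g]$ (with $C_0=0$) for which
\begin{itemize}
\item
for some $\nu$, the number $(m+\nu)\,g_{s_m}$ depends only on the parity of $m$;
\item
at all other points $g_s=u_s\coth\frac12\tha_s+v_s\tanh\frac12\tha_s$, where
$u_{s_0}=v_{s_1}=0$.
\end{itemize}

\begin{proposition}
The infinite classical systems with base $\ze$ are precisely the members of
$\cF(\ze,-\frac12)$, $\cF(\ze,0)$ and $\cF(\ze,\frac12)$.
\end{proposition}
\begin{proof}
In type II we would have $C_N=C_0=0$. The same happens in type I if $\ell$ is
constant, or if $\sinh\tha_s\ne0$ for $s=0,\pm\frac12$, because then
$g_{s+N}=g_s$ for these $s$. So $\ell$ has degree 1, and $\sinh\tha_{s_0}=0$ for
one of these three points $s_0$. A shift of $\tha$ by $\pi i$ interchanges $u_s$
and $v_s$, so we may assume that $\tha_{s_0}=0$. The zeros of $\sinh\tha_s$ in
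$S$ are then the $s_m$, with $e^{\tha_{s_m}}=(-1)^m$. Now the conditions of type
I are those which define $\cF(\ze,s_0)$.
\end{proof}

There are six parameters: $\si$, $\nu$, the two values of $(m+\nu)g_{s_m}$, and
the two remaining constants among the $u_s,v_s$. They are determined by the
system, by \eqref{sum} and its analogue on $S_1$. So four parameters remain
after dilation and translation.

\subsection{Orthogonality and hypergeometric formula}
Put
\[
D:=N-2s_0,\qquad j:=\lfloor D/2\rfloor,\qquad k:=\lceil D/2\rceil .
\]
Then $1\le j,k\le N-1$. Take $a,c\ne0$ such that none of $a^2,c^2,ac,a/c$ is an
$N$-th root of unity. Take $\al,\be$ such that none of $\al,\be,\al+\be$ is a
negative integer. Define polynomials in $x=z+z^{-1}$, of degrees $N$ and $D$, by
\begin{gather*}
\xi(x):=\frac{(1-a^Nz^N)(1-a^Nz^{-N})}{\Delta}\,,\qquad
\Delta:=(1-a^Nc^N)(1-a^Nc^{-N}),\\
W(x):=\prod_{i=1}^j(x-a\ze^{-i}-a^{-1}\ze^i)\,
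\prod_{i=1}^k(x-c\ze^{-i}-c^{-1}\ze^i).
\end{gather*}
Let $\tr\colon\CC[x]\to\CC[\xi]$ be the $\CC[\xi]$-linear map which sends $f$ to
the sum of $f(x)/\xi'(x)$ over the $N$ points $x$ with a given value of $\xi$.
Let $\cJ$ be the Jacobi functional $\cJ(\xi^m):=(\al+1)_m/(\al+\be+2)_m$. For
$\al,\be>-1$ it is integration against $\xi^\al(1-\xi)^\be$ on $[0,1]$, up to a
constant factor. Finally put
\[
\langle m\rangle_\ga:=1-\ze^m\quad(N\nmid m),\qquad
\langle m\rangle_\ga:=m/N+\ga\quad(N\mid m).
\]

\begin{theorem}\label{new}
In \eqref{AW} take $\rho=1$, $\si=0$ and
\begin{equation}
q=\ze e^\ep,\qquad b=a^{-1}q^{j+1}e^{N\al\ep},\qquad d=c^{-1}q^{k+1}e^{N\be\ep}.
\label{path}
\end{equation}
As $\ep\to0$, the polynomials tend to a member of $\cF(\ze,s_0)$ with the
following properties.

{\rm(i)} For $n\ge1$,
\begin{multline*}
C_n=\frac{\langle n\rangle_0\,\langle n+D\rangle_{\al+\be}\,
\langle n+j\rangle_\al\,\langle n+k\rangle_\be}
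{\langle 2n+D-1\rangle_{\al+\be}\,\langle 2n+D\rangle_{\al+\be}^2\,
\langle 2n+D+1\rangle_{\al+\be}}\\
\times(1-ac\,\ze^{n-1})\Big(1-\frac ac\,\ze^{n+k}\Big)
\Big(1-\frac ca\,\ze^{n+j}\Big)\Big(1-\frac{\ze^{n+D+1}}{ac}\Big).
\end{multline*}

{\rm(ii)} The orthogonality functional is a multiple of
$f\mapsto\cJ(\tr(fW))$.

{\rm(iii)} We have
\[
p_n(x)=\sum_{r=0}^{\min(n,N-1)}h_{n,r}\,(az,a/z;\ze)_r
\hyp21{-\lfloor\frac{n-r}N\rfloor,\;\lceil\frac{n+r+D+1}N\rceil+\al+\be}
{\lceil\frac{r+j+1}N\rceil+\al}{\xi(x)},
\]
where $h_{n,r}$ is the limit along \eqref{path} of
\begin{equation}
\frac{q^r\,(q^{-n};q)_r\,(abq^r,acq^r,adq^r;q)_{n-r}}
{a^n\,(q;q)_r\,(abcdq^{n+r-1};q)_{n-r}}\,.
\label{coef}
\end{equation}

After dilation and translation these systems give all members of
$\cF(\ze,s_0)$ outside a countable union of proper subvarieties of its
parameter space.
\end{theorem}
\begin{proof}
(i) A factor $1-q^me^{N\ga\ep}$ tends to $\langle m\rangle_\ga$ if $N\nmid m$. If
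$N\mid m$ it equals $-N\ep\langle m\rangle_\ga+O(\ep^2)$, and we call it small.
So (i) follows from \eqref{AW} if numerator and denominator have equally many
small factors. In the denominator we count the $i$ in the list $-1,0,0,1$ for
which $2N$ divides $2n+D+i$ or $2n+D-N+i$. The first possibility gives the
conditions $N\mid n+j$ and $N\mid n+k$. The second gives $N\mid n$ and
$N\mid n+D$. These are the conditions in the numerator. By our assumptions
the limit of $C_n$ is nonzero.

(ii) Put $\Phi_r:=(az,a/z;q)_r$. By the Askey--Wilson integral \cite{AW}, the
normalized orthogonality functional satisfies
\[
\cL(\Phi_r)=\frac{(ab,ac,ad;q)_r}{(abcd;q)_r}\,,
\]
an identity of rational functions of the parameters. Replace $r$ by $r+mN$
with $0\le r<N$. Then the numerator has $m+\chi$ small factors and the
denominator has $m+\chi'$. Here $\chi=1$ if $r\ge N-j$, and $\chi'=1$ if
$r\ge2N-1-D$, while $\chi,\chi'$ are 0 otherwise. Since $k\le N-1$, we have
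$\chi'\le\chi$. So all moments converge. The Hankel determinants are products
of the $C_n$, so they have nonzero limits. Hence the $p_n$ converge (cf.\
\cite[Proposition 2.1]{K1}). As $abcdq^{2s_0-2}\to1$, the limit lies in
$\cF(\ze,s_0)$ by \S\ref{gen}.

In the limit $\Phi_{r+mN}=\Delta^m\xi^m\Phi_r$ and $(ac,ad;\ze)_N=\Delta$. Over a
full period, the factors of $(ab;q)_{r+mN}$ and $(abcd;q)_{r+mN}$ which are not
small cancel in the limit. Hence
\[
\cL(\xi^m\Phi_r)=k_r\,\frac{(\al+1)_{m+\chi}}{(\al+\be+2)_{m+\chi}}\,,
\]
where $k_r$ does not depend on $m$, and $k_r=0$ if $\chi>\chi'$. Thus
$\cL=\cJ\circ\Lambda$, where $\Lambda\colon\CC[x]\to\CC[\xi]$ is the
$\CC[\xi]$-linear map with $\Lambda(\Phi_r)=k_r\xi^\chi$ for $0\le r<N$. Since
$\cJ$ is nondegenerate, $\Lambda$ is the only $\CC[\xi]$-linear map with
$\cL=\cJ\circ\Lambda$.

On polynomials of degree $<N$ the map $\tr$ is a nonzero multiple of the
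coefficient of $x^{N-1}$. So on this space the form $\tr(f_1f_2)$ takes
constant values and is nondegenerate. It follows that
$\Lambda(f)=\tr(f\widetilde W)$ for a unique $\widetilde W=W_0+\xi W_1$ with
$\deg W_i<N$. For $\deg f\le2N-2-D$ the value $\Lambda(f)$ is constant, so
$\tr(fW_1)=0$. This gives $\deg W_1\le D-N$ (with $W_1=0$ if $D<N$), and hence
$\deg\widetilde W\le D$.

The zeros $x_i:=a\ze^i+a^{-1}\ze^{-i}$ ($0\le i<N$) of $\xi$ are distinct, and
the zeros of $\Phi_r$ are $x_0,\ldots,x_{r-1}$. For $r\ge N-j$ the polynomial
$\Lambda(\Phi_r)$ vanishes at $\xi=0$, i.e.,
\[
\sum_{i=r}^{N-1}\Phi_r(x_i)\,\widetilde W(x_i)/\xi'(x_i)=0 .
\]
By descending induction $\widetilde W$ vanishes at $x_{N-1},\ldots,x_{N-j}$. Now
interchange $(a,b,j,\al,\xi)$ with $(c,d,k,\be,1-\xi)$. This preserves $\cL$ and
$\cJ$, hence $\Lambda$. So $\widetilde W$ vanishes also at the other $k$ zeros of
$W$. All $D$ zeros are distinct, so $\widetilde W$ is a multiple of $W$.

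(iii) By the ${}_4\phi_3$ formula \cite[(14.1.1)]{KLS}, the coefficient of
$\Phi_r$ in $p_n$ is \eqref{coef}. It converges because $p_n$ converges. The
ratio of the coefficients for $r+N$ and $r$ equals
\[
\frac{q^N\,(q^{r-n},abcdq^{n+r-1};q)_N}{(q^{r+1},abq^r,acq^r,adq^r;q)_N}
\to\frac{\lceil\frac{r-n}N\rceil\,\big(\lceil\frac{n+r+D+1}N\rceil+\al+\be\big)}
{\Delta\,\lceil\frac{r+1}N\rceil\,\big(\lceil\frac{r+j+1}N\rceil+\al\big)}\,.
\]
Summation over each residue class of $r$ modulo $N$ gives the formula.

For the last statement allow arbitrary $\rho\ne0$ and $\si$. Along \eqref{path}
the constants $u_s,v_s$ of Proposition \ref{normal} are analytic in $\ep$, with
Taylor coefficients which are rational in $(a,c,\al,\be,\rho)$. In \eqref{near}
we have $\phi_{s_m}=\frac12N\ep(m+\al+\be+1)$. So the six parameters of the
limit are rational functions of $(a,c,\al,\be,\rho,\si)$, with $\nu=\al+\be+1$.
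These six parameters determine the limit of the function $\cC$. As in the
proof of Proposition \ref{normal}, this leaves finitely many choices for
$\rho,a,c$. Then $\al$ and $\be$ follow from $\nu$ and
$\cL(\xi)=(\al+1)/(\nu+1)$. So this rational map has finite fibres, and it is
dominant.
\end{proof}

\subsection{Weight functions on $N$ intervals}
Each of the families has a four-parameter part with a positive weight
function.

\begin{proposition}\label{pos}
Let $\al,\be>-1$ with $\al+\be\ne-1$. Let $t_1,t_2$ be real and nonzero with
$|t_1|+|t_2|<\pi/N$. Put
\[
(a,c):=\begin{cases}(e^{it_1},\,\omega e^{it_2})&(D=N-1),\\
(\omega e^{it_1},\,\omega^2e^{it_2})&(D=N,\,N+1).\end{cases}
\]
Then $\Omega:=\xi^{-1}([0,1])$ consists of $N$ disjoint intervals in $(-2,2)$,
and the polynomials of Theorem \ref{new} are orthogonal on $\Omega$ with respect
to the weight function
\[
|W(x)|\,\xi(x)^\al\,(1-\xi(x))^\be .
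\]
\end{proposition}
\begin{proof}
The conditions on $a$ and $c$ are satisfied. With $x=2\cos t$, the condition
$0\le\xi\le1$ means that $-\cos Nt_2\le\pm\cos Nt\le\cos Nt_1$, with the plus
sign for $D=N-1$ and the minus sign otherwise. So $\Omega$ is obtained from
$0\le t\le\pi$ by removing disjoint neighbourhoods of the points $\pi m/N$
($0\le m\le N$), with radii alternately $|t_1|$ and $|t_2|$. Each of the $N$
remaining intervals is mapped monotonically onto $[0,1]$, and $\xi'$ has one
simple zero in each of the $N-1$ gaps.

For $t_1=t_2=0$ the zeros of $W$ are $\omega^m+\omega^{-m}$, where $m=1,\ldots,N-1$
if $D=N-1$, and $m=0,\ldots,D-1$ otherwise. As $\omega$ has order $2N$, the values
for $m=1,\ldots,N-1$ are the numbers $2\cos(\pi m/N)$ in some order. For the
given $t_1,t_2$ each of these zeros has moved to an end point of its gap. The
zeros with $m=0$ or $N$ have moved to the outer end points of $\Omega$. So
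$W/\xi'$ has constant sign in the interior of $\Omega$. Now substitute
$\xi=\xi(x)$ in the integral in Theorem \ref{new}(ii).
\end{proof}

For $t_1,t_2\to0$ the gaps close. For $D=N-1$ and $D=N+1$ the factor $|W|$ then
becomes $|U_{N-1}(x/2)|$ and $(4-x^2)\,|U_{N-1}(x/2)|$, with $U_{N-1}$ the
Chebyshev polynomial of the second kind. These cases give the sieved Jacobi
polynomials of the first and second kind \cite{A}.

\section{Discussion of the results}
Theorem \ref{main} shows that the closure of the Askey--Wilson family has a
part over every root of unity, of which the Askey scheme and the $-1$ scheme
are the first two. Some questions are left open.
\begin{enumerate}
\item
I did not try to find the best lower bound for $M$. Systems of length less
than 11 are not classified here.
\item
The positive definite classical systems are those in the list with $B_n$ real
and $C_n>0$. I did not solve these inequalities for the parameters.
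Proposition \ref{pos} gives a region in each $\cF(\ze,s_0)$ where they hold,
and there may be others.
\item
Theorem \ref{new} gives the functional and a hypergeometric formula for the
generic members of $\cF(\ze,s_0)$. The other members are given here only by
their recurrence relations. It would be useful to arrange them in a graphical
scheme for each $\ze$.
\item
One expects that the Dunkl type eigenvalue equations of \cite{VZ2} extend from
the sieved Jacobi polynomials to the whole of $\cF(\ze,s_0)$.
\item
The same classification problem can be posed for the Macdonald--Koornwinder
polynomials in several variables.
\end{enumerate}

\end{document}
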